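\documentclass[12pt]{article}

\usepackage[all]{xy}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{allcolors=[rgb]{0.1,0.1,0.4}}

\title{A short proof of Pixley's theorem for exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\Red}{\mathbf{Red}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Hoefnagel proved that, among Barr-exact categories, the arithmetical ones are
exactly the Mal'tsev majority categories. We obtain both directions of this
theorem from one elementary lemma, which translates the distributive law directly
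into the majority condition. No calculus of relations, internal groupoids or
embedding theorems are involved. One direction turns out to need nothing beyond
finite limits: every finitely complete congruence distributive Mal'tsev category
is a majority category. We also shorten the proofs of two companion results.
Reduced commutative rings form a regular protoarithmetical category which is not a
majority category, and a finitely complete category which is both majority and
comajority is a preorder, whether or not it is assumed to have coproducts.
\end{abstract}

\section{Introduction}\label{sec-introduction}

A variety of algebras is \textit{arithmetical} when its congruences permute and
satisfy the distributive law
\[
(\alpha \vee \gamma) \wedge (\beta \vee \gamma) = (\alpha \wedge \beta) \vee \gamma.
\tag{$*$}
\]
By a theorem of A.~F.~Pixley \cite{pixley}, in the presence of permutability this
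law amounts to the existence of a term $p$ with
$p(x,x,y) = p(x,y,x) = p(y,x,x) = x$. Arithmetical categories are due to
M.~C.~Pedicchio \cite{pedicchio} and D.~Bourn \cite{bourn}. In \cite{majority},
M.~Hoefnagel replaced the term $p$ by a condition on ternary relations, which
defines \textit{majority categories}, and proved Pixley's theorem for Barr-exact
categories. He records there that the result had been announced in a talk by
Z.~Janelidze.

The proof in \cite{majority} composes relations in one direction. In the other it
passes through internal groupoids, and then appeals to Bourn's characterization of
arithmetical categories \cite{bourn}. The most direct earlier proof we know is in
Section~3 of \cite{characterizations}, and it covers all regular Mal'tsev
categories. There an auxiliary quaternary relation is used to express the majority
condition by inequalities between composites of reflexive relations, and the
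composites are then identified with joins by \cite{clp}. Both directions depend on
images and their stability under pullback. Other routes use the Trapezoid Lemma
\cite{facets}, or the Chinese Remainder Theorem \cite{characterizations, gran}.

In this paper we compare the two conditions without an intermediate one. Let
$\alpha,\beta,\gamma$ be the kernel pairs of morphisms $f,g,h$ with a common
domain, and let $R$ be the image of $(f,g,h)$. The three joins in $(*)$ can all be
read off from $R$: they consist of the pairs $(u,v)$ for which, respectively,
\[
(fu,\,-\,,hv) \in R, \qquad (\,-\,,gu,hv) \in R, \qquad (fu,gu,hv) \in R,
\]
a dash standing for a coordinate which has been projected away. The distributive
law says that the first two statements imply the third. So does the majority
condition, since $(fu,gu,hu)$ always lies in $R$. Lemma~\ref{lem-join} below
justifies this translation, and Hoefnagel's theorem (Corollary~\ref{cor-pixley})
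follows with one short paragraph for each direction.

To pass from distributivity to the majority condition, we do not have to compute
any join. It is enough to observe that the third statement defines a reflexive
relation, hence an equivalence relation, which lies above $\alpha\wedge\beta$ and
$\gamma$. Images and regular epimorphisms thus disappear from this direction, which
holds in every finitely complete Mal'tsev category (Theorem~\ref{thm-lex}). The
earlier proofs cited above all assume regularity. Our proof of the converse
(Theorem~\ref{thm-exact}) is closer to earlier work, and
Remark~\ref{rem-credit} says what it owes to \cite{characterizations} and
\cite{gran}.

Two further results of \cite{majority} admit short proofs, which we give at the
end. They concern the gap between protoarithmetical and majority categories
(Proposition~\ref{prop-reduced}), and categories which are majority together with
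their duals (Theorem~\ref{thm-preorder}). The proof of Corollary~\ref{cor-pixley}
uses neither of them.

\section{Definitions and conventions}\label{sec-definitions}

By an \textit{element} of an object $X$ we mean a morphism $S \to X$. Elements
which occur together in a tuple have the same domain $S$. A \textit{ternary
relation} $R$ is a jointly monomorphic triple of morphisms $f:X \to A$,
$g:X \to B$, $h:X \to C$. We write $(a,b,c) \in R$ if $(a,b,c) = (fu,gu,hu)$ for
some element $u$ of $X$, and similarly for binary relations. In a finitely complete
category, relations are subobjects of products, and by the Yoneda lemma inclusions
between them may be checked on elements.

\begin{definition}[\cite{majority}]\label{def-majority}
We call $\C$ a majority category if all of its ternary relations $R$ satisfy
\[
(a,b,c'),\ (a,b',c),\ (a',b,c) \in R \quad\Longrightarrow\quad (a,b,c) \in R,
\tag{\textbf{M}}
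\]
and a comajority category if $\C^{\op}$ is a majority category.
\end{definition}

A category is \textit{Mal'tsev} if each of its binary relations $D$ is
difunctional, meaning that $(x,y'),(x,y),(x',y) \in D$ implies $(x',y') \in D$.
The only consequence we need is the familiar one \cite{cpp} that \textit{a
reflexive relation is an equivalence relation}. Indeed, $(x,x),(x,y),(y,y) \in D$
gives $(y,x) \in D$, while $(y,z),(y,y),(x,y) \in D$ gives $(x,z) \in D$.

In a finitely complete category, the equivalence relations on an object form a
poset in which meets are intersections. The category is \textit{congruence
distributive} if each of these posets is a lattice satisfying $(*)$. We write
$\Eq(f)$ for the kernel pair of $f$, so that $\Eq((f,g)) = \Eq(f) \wedge \Eq(g)$.

In a regular category \cite{barr}, every morphism $k:X \to Y$ is a regular
epimorphism followed by a monomorphism $\im(k) \rightarrowtail Y$. We use two basic
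facts.
\begin{itemize}
\item[(R1)] If $e$ is a regular epimorphism and $ye$ belongs to a subobject of $Y$,
then so does $y$. (Regular epimorphisms are strong.)
\item[(R2)] If $y \in \im(k)$, then $ye = kx$ for some regular epimorphism $e$ and
some element $x$ of $X$. (Pull $X \to \im(k)$ back along $y$.)
\end{itemize}
A regular category is \textit{Barr exact} if all of its equivalence relations are
kernel pairs. As in \cite{bourn, majority}, an \textit{arithmetical} category is a
congruence distributive Barr-exact Mal'tsev category.

\section{Distributivity and the majority condition}\label{sec-main}

\begin{lemma}\label{lem-join}
In a finitely complete Mal'tsev category $\C$, suppose that
$(f,h):X \to A \times C$ factors through a subobject $R$. Define
$D = \{(u,v) \mid (fu,hv) \in R\}$ by the pullback
\[
\xymatrix{
D \ar[r] \ar[d] & R \ar[d] \\
X \times X \ar[r]_-{f \times h} & A \times C.
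}
\]
\begin{itemize}
\item[(a)] $D$ is an equivalence relation containing $\Eq(f)$ and $\Eq(h)$.
\item[(b)] If $\C$ is regular and $R = \im(f,h)$, then $D$ is the join of $\Eq(f)$
and $\Eq(h)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $fu = fv$ then $(fu,hv) = (fv,hv) \in R$, and if $hu = hv$ then
$(fu,hv) = (fu,hu) \in R$. So $D$ contains both kernel pairs. In particular it is
reflexive, and hence an equivalence relation.

(b) Let $(u,v) \in D$. By (R2) there are a regular epimorphism $e$ and an element
$t$ with $ft = fue$ and $ht = hve$. An equivalence relation containing both kernel
pairs then contains $(ue,t)$ and $(t,ve)$, hence $(ue,ve)$, and hence $(u,v)$ by
(R1).
\end{proof}

\begin{theorem}\label{thm-lex}
A finitely complete Mal'tsev category which is congruence distributive is a
majority category.
\end{theorem}
\begin{proof}
Let $R$ be a ternary relation, given by $(f,g,h):X \rightarrowtail A \times B \times C$,
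and let $\alpha,\beta,\gamma$ be the kernel pairs of $f,g,h$. Suppose that $(f,g,h)$
sends elements $u,t,v$ to $(a,b,c')$, $(a,b',c)$, $(a',b,c)$ respectively. Then
$(u,t) \in \alpha$, $(t,v) \in \gamma$ and $(u,v) \in \beta$, so that
\[
(u,v) \in (\alpha \vee \gamma) \wedge (\beta \vee \gamma)
= (\alpha \wedge \beta) \vee \gamma.
\]
By Lemma~\ref{lem-join}(a), applied to $(f,g)$ and $h$, this join is contained in
the equivalence relation $\{(x,y) \mid (fx,gx,hy) \in R\}$. Therefore
$(a,b,c) = (fu,gu,hv) \in R$.
\end{proof}

\begin{theorem}\label{thm-exact}
A Barr-exact Mal'tsev majority category is congruence distributive.
\end{theorem}
\begin{proof}
Write three equivalence relations $\alpha,\beta,\gamma$ on $X$ as the kernel pairs
of morphisms $f,g,h$. By Lemma~\ref{lem-join}(b), joins exist and
\begin{align*}
(u,v) \in \alpha \vee \gamma &\iff (fu,hv) \in \im(f,h), \\
(u,v) \in \beta \vee \gamma &\iff (gu,hv) \in \im(g,h), \\
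(u,v) \in (\alpha \wedge \beta) \vee \gamma &\iff (fu,gu,hv) \in \im(f,g,h).
\end{align*}
We must show that the first two lines imply the third, the other inequality in
$(*)$ being true in every lattice. By (R1) we are free to precompose $u$ and $v$
with a regular epimorphism. Using (R2) twice, we may therefore assume that
$(fu,hv) = (ft,ht)$ and $(gu,hv) = (gs,hs)$ for some elements $t$ and $s$. Applying
$(f,g,h)$ to $u,t,s$ gives
\[
(fu,gu,hu),\quad (fu,gt,hv),\quad (fs,gu,hv) \ \in\ \im(f,g,h),
\]
and now (\textbf{M}) gives $(fu,gu,hv) \in \im(f,g,h)$.
\end{proof}

\noindent
Together, the two theorems give the result of \cite{majority} which we set out to
prove.

\begin{corollary}\label{cor-pixley}
The following two conditions on a Barr-exact category $\C$ are equivalent:
\begin{itemize}
\item[(1)] $\C$ is an arithmetical category;
\item[(2)] $\C$ is both a Mal'tsev category and a majority category.
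\end{itemize}
\end{corollary}

\begin{remark}\label{rem-credit}
Lemma~\ref{lem-join}(b) is a form of the classical description of joins in a
regular Mal'tsev category \cite{clp}. Manufacturing a reflexive relation from a
given relation, as in (a), is also a standard device (see \cite{cpp}, and Section~4
of \cite{facets}). The three elements $u,t,v$ in the proof of Theorem~\ref{thm-lex}
are those considered in \cite{majority}. The change is that we bound their join
from above, where \cite{majority} and \cite{characterizations} compute it as a
composite and lift along a regular epimorphism. In Theorem~\ref{thm-exact},
(\textbf{M}) is applied in the same pattern as in Section~3 of
\cite{characterizations}, but to the image of $(f,g,h)$. The inverse image of that
relation along $(f,g) \times h$ also occurs in Section~4 of \cite{gran}, where it is
computed by the calculus of relations in order to deduce $(*)$ from the Chinese
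Remainder Theorem.
\end{remark}

\begin{remark}
Exactness served only to provide $f,g,h$. To recover the version for regular
categories proved in \cite{characterizations}, one uses the relation introduced
there: the image $R$ of
\[
\{(w,a,b,c) \mid (w,a) \in \alpha,\ (w,b) \in \beta,\ (w,c) \in \gamma\}
\]
under the projection which forgets $w$. By the argument of Lemma~\ref{lem-join},
two equivalence relations have a join, and $(u,v)$ belongs to it exactly when,
after precomposition with a regular epimorphism, some element is related to $u$ by
the first and to $v$ by the second. Let $t$ and $s$ be such elements for
$\alpha \vee \gamma$ and $\beta \vee \gamma$. Taking $w = u,t,s$ shows that $R$
contains $(u,u,u)$, $(u,t,v)$ and $(s,u,v)$. Hence $(u,u,v) \in R$, and so
$(u,v) \in (\alpha \wedge \beta) \vee \gamma$.
\end{remark}

\subsection{A protoarithmetical category which is not majority}

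Bourn \cite{bourn} calls a finitely complete Mal'tsev category
\textit{protoarithmetical} when all of its internal groupoids are equivalence
relations. It is shown in \cite{majority} that a complete and cocomplete regular
protoarithmetical category can fail to be a majority category. The example there is
a coreflective subcategory of the dual of the category of sets with a ternary
relation. A more familiar category will do.

\begin{proposition}\label{prop-reduced}
The category $\Red$ of reduced commutative unital rings is complete, cocomplete,
regular and protoarithmetical, but it is not a majority category.
\end{proposition}
\begin{proof}
The condition $x^2 = 0 \Rightarrow x = 0$ defines $\Red$ as a quasivariety. So
$\Red$ is complete, cocomplete and regular, with limits formed as for sets. It is
Mal'tsev because subrings are closed under $x - y + z$.

Consider an internal groupoid with domain $d_0$, codomain $d_1$ and composition
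$m$. Let $x$ be a member of its ring of arrows with $d_0x = d_1x = 0$. The arrow
$0$ is the identity of the object $0$, and $m$ is a ring homomorphism, so the usual
interchange argument gives
\[
x^2 = m(x,0)\,m(0,x) = m(0,0) = 0.
\]
Thus $x = 0$. Hence $(d_0,d_1)$ is injective, and the groupoid is an equivalence
relation.

Finally, by the Leibniz rule,
\[
R = \{(p,q,r) \in \Z[t]^3 \mid p(0) = q(0) = r(0),\ \ p'(0) + q'(0) = r'(0)\}
\]
is a subring of $\Z[t]^3$. It contains $(0,0,0)$, $(0,t,t)$ and $(t,0,t)$, but not
$(0,0,t)$. So (\textbf{M}) fails for morphisms out of the free ring on one
generator.
\end{proof}

\section{Categories which are majority and comajority}\label{sec-comajority}

The theorem below is proved in \cite{majority} for categories which also have
binary coproducts. That proof constructs a majority operation on every object,
shows that all morphisms preserve these operations, and finishes with a computation
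in commutative majority algebras. We keep the construction of the operation, which
makes up the first two paragraphs below, and replace the rest by one more use of
(\textbf{M}).

\begin{theorem}\label{thm-preorder}
A finitely complete category which is both majority and comajority is a preorder.
\end{theorem}
\begin{proof}
Fix an object $A$, with projections $x,y:A^2 \to A$ and
$\pi_1,\pi_2,\pi_3:A^3 \to A$. The morphisms
\[
d_1 = (x,x,y), \qquad d_2 = (x,y,y), \qquad d_3 = (x,y,x)
\]
from $A^2$ to $A^3$ are jointly epimorphic. Indeed, if two morphisms out of $A^3$
agree on every $d_i$, then their equalizer contains $(\pi_1,\pi_2,\pi_2)$,
$(\pi_1,\pi_1,\pi_3)$ and $(\pi_3,\pi_2,\pi_3)$. By (\textbf{M}) it contains the
identity $(\pi_1,\pi_2,\pi_3)$.

So $(d_1,d_2,d_3)$ is a ternary relation in the dual category. Its elements with
values in $A$ are the triples $(pd_1,pd_2,pd_3)$ with $p:A^3 \to A$. The choices
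$p = \pi_2,\pi_1,\pi_3$ give $(x,y,y)$, $(x,x,x)$, $(y,y,x)$. By (\textbf{M}) in the
dual category, some $p$ gives $(x,y,x)$, that is,
\[
p(x,x,y) = x, \qquad p(x,y,y) = y, \qquad p(x,y,x) = x.
\]

The first two equations, with substitutions for $x$ and $y$, show that the
equalizer of $p$ and $\pi_2$ contains $(x,y,y)$, $(x,x,x)$ and $(y,y,x)$. By
(\textbf{M}) it contains $(x,y,x)$, and so $x = p(x,y,x) = y$. The two projections
$A^2 \to A$ being equal, any two parallel morphisms into $A$ are equal.
\end{proof}

\end{document}
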